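\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, tikz}
\usepackage[colorlinks=true, linkcolor=teal, citecolor=teal]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\z}{{\mathbf z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Non-degenerate triangles in the max-norm plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof, common to rational and irrational side lengths, of the theorem of Natalchenko and Sagdeev that finds the chromatic number of the max-norm plane with a forbidden non-degenerate triangle.
\end{abstract}

\section{Introduction}

How many colors does the Euclidean plane need if points at distance one must be colored differently? This question of Nelson has been open since 1950. Seven colors suffice, de Grey~\cite{deGrey} showed that four do not, and a recent preprint~\cite{OpenAI} announces that five do not either. Forbidding a larger configuration in place of a pair leads to \textit{Euclidean Ramsey theory}, initiated by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus, who paid particular attention to triangles in the plane~\cite{EGMRSS}.

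This note is about the same problem for the \textit{max-norm} $\|(x,y)\|_\infty=\max\{|x|,|y|\}$, whose high-dimensional version was studied in~\cite{FKS, KS}. Write $T=T(a,b,c)$ for a triangle with side lengths $0<a\le b\le c\le a+b$. A \textit{copy} of $T$ is any triple of points in the plane whose pairwise max-norm distances are $a$, $b$, and $c$. A coloring of the plane \textit{avoids} $T$ if it has no monochromatic copy of $T$, and $\chi(\R^2_\infty,T)$ stands for the least number of colors in such a coloring. Natalchenko and Sagdeev~\cite{NS} found this number for every \textit{non-degenerate} triangle, that is, whenever $c<a+b$. We prove their result in the following uniform form.

\begin{Theorem}\label{uniform}
Let $T=T(a,b,c)$, where $0<a\le b\le c<a+b$ are reals. Then $\chi(\R^2_\infty,T)=2$ if
\begin{itemize}[noitemsep,topsep=0pt]
\item[\rm(A)] there are no odd integers $i,j,k$ with $ia+jb+kc=0$, or
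\item[\rm(B)] $a$ and $b$ are both odd multiples of some real $d\ge a+b-c$,
\end{itemize}
and $\chi(\R^2_\infty,T)=3$ in all other cases.
\end{Theorem}

The original formulation~\cite[Theorems~1 and~2]{NS} consists of two separately proved statements. Both are obtained by specializing conditions (A) and (B).

\begin{Theorem}[Natalchenko and Sagdeev]\label{original}
For a non-degenerate $T=T(a,b,c)$, the number $\chi(\R^2_\infty,T)$ is $2$ or $3$.
\begin{enumerate}[noitemsep,topsep=0pt]
\item If $a,b,c$ are integers with $\gcd(a,b,c)=1$, then it equals $2$ exactly when
\begin{itemize}[noitemsep,topsep=0pt]
\item[$(\heartsuit)$] $a+b+c$ is odd, or
\item[$(\diamondsuit)$] both $a$ and $b$ are odd and $\gcd(a,b)\ge a+b-c$.
\end{itemize}
\item If $a/c$ or $b/c$ is irrational, then it equals $3$ exactly when
\begin{itemize}[noitemsep,topsep=0pt]
\item[$(\bigstar)$] $(a,b,c)=(q_1\xi,\ q_2\eta,\ p_1\xi+p_2\eta)$, where $p_1,p_2,q_1,q_2$ are odd integers and $\xi/\eta$ is irrational.
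\end{itemize}
\end{enumerate}
\end{Theorem}

Degenerate triangles may require four colors. Their classification was recently completed by Sagdeev~\cite{Sagdeev}, and we do not consider them here.

The only earlier proof of Theorem~\ref{original} that we know is the one in~\cite{NS}. We keep its framework of horizontal and diagonal colorings, anti-periods, and monochromatic lines, and we reprove everything that we borrow. The simplification comes from three changes.

First, the hardest step of the lower bound in~\cite{NS} is their Lemma~3, which grows a monochromatic segment into a line. It treats $b=c$ separately, cuts a segment into four pieces, and runs one iteration inside another. Our Lemma~\ref{rectangle} obtains the line by moving one rectangle around the plane, with no case distinction. Second, the upper bound of three in~\cite{NS} rests on Zhu's theorem on distance graphs~\cite{Zhu} for integer sides, and on Hamel bases and a greedy coloring otherwise. We replace both arguments by an explicit coloring with strips of equal width, see Proposition~\ref{three}. Third, conditions (A) and (B) make sense for all real side lengths, so the irrational case needs no proof of its own.

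All distances below are taken in the max-norm. The words `by symmetry' refer to translations, reflections in axis-parallel lines, the exchange of the axes, and the exchange of the colors.

\section{Preliminaries}

Fix a non-degenerate triangle $T=T(a,b,c)$ and put $\delta=a+b-c$, so that $0<\delta\le a$. By $(u,v,w)$ we always mean the numbers $a,b,c$ listed in some order. For every such order, $|u-v|<w<u+v$.

\subsection{Copies of the triangle and colorings by strips}

We start with a form of~\cite[Lemma~1]{NS}.

\begin{Lemma}\label{copies}
Every copy of $T$ has a side whose length is attained in the $y$-coordinate, and a side along which $x+y$ changes by a number of the form $\pm a\pm b\pm c$.
\end{Lemma}

\begin{proof}
Two of the three side lengths, say $u$ and $v$, are attained in the same coordinate. Going from the common vertex of these sides, this coordinate changes by $\pm u$ and by $\pm v$, and the signs agree because $u+v>w$. Along the third side it thus changes by $\pm(u-v)$. As $|u-v|<w$, the other coordinate changes there by $\pm w$. So each coordinate attains some side length, and $x+y$ changes by $\pm(u-v)\pm w$ along the third side.
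\end{proof}

Cyclic colorings by equal intervals are a standard tool for distance graphs, see~\cite{Liu}. The next lemma says that the distance $c$ may be ignored when the intervals are long. Its proof extends an argument given for two colors in~\cite[Proposition~3]{NS}.

\begin{Lemma}\label{strips}
Let $n\ge2$ be an integer, $h>0$, and $S_n=[1,n-1]+n\Z\subset\R$. Suppose that $a/h,\,b/h\in S_n$, and that $c/h\in S_n$ or $h\ge\delta$. Then the coloring $(x,y)\mapsto\lfloor y/h\rfloor \bmod n$ avoids $T$.
\end{Lemma}

\begin{proof}
The color of a point depends only on its height $y$. If $\ell/h\in S_n$, then the heights $y$ and $y+\ell$ have different colors, because $\lfloor (y+\ell)/h\rfloor-\lfloor y/h\rfloor$ is $\lfloor \ell/h\rfloor$ or $\lceil \ell/h\rceil$.

Suppose that some copy of $T$ is monochromatic, say red. By Lemma~\ref{copies}, two of its vertices have heights $y$ and $y+c$. Hence $c/h\notin S_n$, and so $h\ge\delta$. The height of the third vertex lies in $[y+c-b,\,y+a]$ or in $[y+c-a,\,y+b]$. This interval has length $\delta$, and its ends are not red, since each is at distance $a$ or $b$ from a red height. The red strip containing the third vertex is half-open and lies strictly between these ends. Thus $h<\delta$, a contradiction.
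\end{proof}

\subsection{Patterns forced in a two-coloring}

In the next two lemmas, we are given a red-blue coloring that avoids $T$. The first one is the observation behind~\cite[Lemma~2]{NS}.

\begin{Lemma}\label{segment}
If $(0,0)$ and $(w,v-u)$ are red, then the segment $[w-u,v]\times\{v\}$, of length $u+v-w$, is blue.
\end{Lemma}

\begin{proof}
The two red points are at distance $w$. For $t\in[w-u,v]$ we have $|t|\le v$ and $|t-w|\le u$, so $(t,v)$ is at distances $v$ and $u$ from them.
\end{proof}

The second lemma is the main new step. Its opening move, in which a red pair forces a blue pair that forces a further red point, is a variant of a five-point argument in the proof of~\cite[Lemma~3]{NS}.

\begin{Lemma}\label{rectangle}
Let $a<c$. If $(0,0)$ and $(a,c-b)$ are red, then the whole line $y=c$ is blue.
\end{Lemma}

\begin{proof}
The points $\z_1=(0,0)$ and $\z_2=(a,c-b)$ are opposite corners of the rectangle $R=\{0,a\}\times\{0,c-b\}$, whose height is allowed to be zero. By Lemma~\ref{segment} with $(u,v,w)=(b,c,a)$, the segment $I=[a-b,c]\times\{c\}$ is blue, see Figure~\ref{fig}. Its points $\z_3=(c-a,c)$ and $\z_4=(c,c)$ form a copy of $T$ with $\z_5=(0,c-b)$, so $\z_5$ is red. The reflection in the center of $R$ exchanges $\z_1$ and $\z_2$, so by symmetry $\z_6=(a,0)$ is red too. Now $\z_1$ and $\z_6$ form a copy of $T$ with $\z_7=(c,b)$, so $\z_7$ is blue.

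We have shown that a translate of $R$ is monochromatic as soon as two of its opposite corners share a color. Since the blue points $\z_3$ and $\z_7$ are opposite corners of $R+(c-a,b)$, this rectangle is blue. By symmetry, shifting any monochromatic translate of $R$ by any of the vectors $(\pm(c-a),\pm b)$ gives a monochromatic rectangle of the other color. Hence $R+(2n(c-a),0)$ is red for all $n\in\Z$, and so all the segments $I+(2n(c-a),0)$ are blue. They cover the line $y=c$, because the length of $I$ is $b+c-a=2(c-a)+\delta$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[red,dashed] (0,0) rectangle (3,1);
\draw[red,dashed] (4,0) rectangle (7,1);
\draw[blue,dashed] (2,4) rectangle (5,5);
\draw[blue,very thick] (-1,5) -- (5,5);
\foreach \x/\y in {0/0,3/0,0/1,3/1,4/0,7/0,4/1,7/1} {\fill[red] (\x,\y) circle (3.5pt);}
\foreach \x/\y in {2/4,5/4,2/5,5/5} {\fill[blue] (\x,\y) circle (3.5pt);}
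\node[below] at (0,-0.1) {$\z_1$};
\node[above] at (3,1.1) {$\z_2$};
\node[above] at (2,5.1) {$\z_3$};
\node[above] at (5,5.1) {$\z_4$};
\node[above] at (0,1.1) {$\z_5$};
\node[below] at (3,-0.1) {$\z_6$};
\node[right] at (5.1,4) {$\z_7$};
\node at (1.5,0.5) {$R$};
\node[above] at (0,5) {$I$};
\draw[->] (1.9,1.3) -- (3.1,3.7);
\draw[->] (3.9,3.7) -- (5.1,1.3);
\end{tikzpicture}
\caption{Two shifts of the rectangle $R$, drawn for $(a,b,c)=(3,4,5)$.}
\label{fig}
\end{figure}

\section{Proof of Theorem~\ref{uniform}}

Put $G=a\Z+b\Z+c\Z$. The combinations of $a,b,c$ with three odd coefficients form one coset of $2G$, which contains $\delta$ and all the other numbers $\pm a\pm b\pm c$. Therefore,
\begin{equation}\label{coset}
\text{(A) holds if and only if } \delta\notin 2G.
\end{equation}
One color is never enough, so the theorem follows from the three propositions below. We give the colorings first.

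\begin{Proposition}\label{three}
Some three-coloring by horizontal strips of equal width avoids $T$.
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{strips} with $n=3$. If $b\le 2a$, then $h=a\ge\delta$ works. If $b>2a$, then the interval $[b/a,\,2b/a]$ contains $4$ or is longer than $3$, so it contains an integer $m\equiv1\pmod 3$. Take $h=b/m$. Then $a/h\in[1,2]$ and $b/h=m$ lie in $S_3$, and we are done if $h\ge\delta$. If $h<\delta$, then $0\le c-b=a-\delta<h$, and thus $c/h\in[m,m+1]\subset S_3$.
\end{proof}

For integer sides, the next two colorings are essentially those of~\cite[Propositions~2 and~3]{NS}.

\begin{Proposition}\label{two}
If {\rm(A)} or {\rm(B)} holds, then some two-coloring avoids $T$.
\end{Proposition}

\begin{proof}
Under (B), apply Lemma~\ref{strips} with $n=2$ and $h=d$. Under (A), the image of $\delta$ in the vector space $G/2G$ over $\Z/2\Z$ is non-zero by~\eqref{coset}. So there is a homomorphism $\varphi\colon G\to\Z/2\Z$ equal to $1$ on all the numbers $\pm a\pm b\pm c$. Choose a representative in each coset of $G$ in $\R$, and let $\rho(t)$ be the representative of $t+G$. Give $(x,y)$ the color $\varphi\big(x+y-\rho(x+y)\big)$. By Lemma~\ref{copies}, every copy of $T$ has two vertices of different colors.
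\end{proof}

For the converse, we combine Lemma~\ref{rectangle} with parity arguments adapted from~\cite[Corollary~2, Lemma~4, and Section~4]{NS}.

\begin{Proposition}\label{lower}
If neither {\rm(A)} nor {\rm(B)} holds, then no two-coloring avoids $T$.
\end{Proposition}

\begin{proof}
Suppose that a red-blue coloring avoids $T$. Note that $a<b$, since otherwise (B) holds with $d=a$.

\smallskip
\textit{Step 1: no axis-parallel line is monochromatic.}
We first check that the group $H=2a\Z+(b-a)\Z$ meets the interval $[c-b,a]$. If it does not, then it is not dense, and so $H=2d\Z$ for some $d>0$. As $2a\in H$, $a\notin H$, and $b-a\in H$, both $a$ and $b$ are odd multiples of $d$. Then $a-d\in H$, whence $a-d<c-b$. This gives (B), contrary to our assumption.

Now suppose, by symmetry, that the line $y=0$ is red. Observe that
\begin{equation}\label{lines}
\text{if the line $y=s$ is red for some $s\in[w-u,v]$, then the line $y=w$ is blue.}
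\end{equation}
Indeed, let $(x,w)$ be red. Lemma~\ref{segment} with the axes exchanged, applied to $(x-v+u,0)$ and $(x,w)$, gives a blue vertical segment with heights $[w-u,v]$, and this segment meets the red line $y=s$.

Taking $s=0$ and $u=c$ in~\eqref{lines}, we see that the lines $y=a$ and $y=b$ are blue. By symmetry, a vertical shift by $\pm a$ or $\pm b$ turns every monochromatic horizontal line into a line of the other color. So shifts by elements of $H$ preserve the color of such a line. Taking $s\in H\cap[c-b,a]$ and $(u,v,w)=(b,a,c)$ in~\eqref{lines}, we see in the same way that a shift by $\pm c$ reverses the color too. Since (A) fails, an odd number of these reversing shifts brings the line $y=0$ back to itself, which is impossible.

\smallskip
\textit{Step 2: the shift by $(\delta,0)$ both preserves and reverses the colors.}
Call a real $\ell$ a \textit{period} if the shifts by $(\ell,0)$ and $(0,\ell)$ preserve the color of every point. The periods form a group. Call a vector an \textit{anti-period} if the shift by it changes the color of every point. Finally, call the side $w$ \textit{alternating} if all the vectors $(\pm w,\pm(v-u))$ and $(\pm(v-u),\pm w)$ are anti-periods. Adding these vectors in pairs, we see that $2w$ and $2(v-u)$ are then periods.

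If $w$ is not alternating, then Lemma~\ref{segment} gives a monochromatic axis-parallel segment of length $u+v-w$. A positive period not exceeding this length would spread its color over a whole line. So, by Step~1,
\begin{equation}\label{alternating}
\text{if some period lies in $(0,\,u+v-w]$, then $w$ is alternating.}
\end{equation}
We now go through the three sides in turn.
\begin{itemize}[itemsep=1pt,topsep=2pt]
\item The side $a$ is alternating by Lemma~\ref{rectangle}, symmetry, and Step~1. Thus $2a$ and $2(c-b)$ are periods.
\item The side $b$ is alternating. For $b<c$, this follows from~\eqref{alternating}, since $0<2(c-b)<a+c-b$. For $b=c$, the vectors $(a,0)$ and $(0,a)$ are anti-periods, so no axis-parallel segment of length $a+c-b=a$ is monochromatic. Thus $2b$ is a period, and hence so is every element of $2G$.
\item Since (A) fails, $\delta\in2G$ by~\eqref{coset}. So $\delta=a+b-c$ is a period, and the side $c$ is alternating by~\eqref{alternating}.
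\end{itemize}
It follows that
\[
(\delta,0)=(a,\,b-c)+(a-c,\,-b)+(b-a,\,c)
\]
is a sum of three anti-periods, and thus an anti-period. But $\delta$ is a period, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{original}}

Let $a,b,c$ be integers with $\gcd(a,b,c)=1$, and put $g=\gcd(a,b)$. Here $G=\Z$, so (A) is equivalent to $(\heartsuit)$ by~\eqref{coset}. Also, $(\diamondsuit)$ gives (B) with $d=g$. It remains to derive $(\diamondsuit)$ from (B) when $a+b+c$ is even. As $g\in a\Z+b\Z$, it is a multiple of $d$. Hence $g\ge d\ge\delta$, and the integers $a/g$ and $b/g$ are odd, being divisors of $a/d$ and $b/d$. So $a$ and $b$ have the same parity. Then $c$ is even, and $\gcd(a,b,c)=1$ forces $a$ and $b$ to be odd.

Now let $a/c$ or $b/c$ be irrational. If $(\bigstar)$ holds, then (A) fails because $p_1q_2\,a+p_2q_1\,b-q_1q_2\,c=0$, and (B) fails because $a/b$ is irrational. Thus $\chi(\R^2_\infty,T)=3$. Conversely, if $\chi(\R^2_\infty,T)=3$, then $ia+jb+kc=0$ for some odd $i,j,k$. With $\xi=a/k$ and $\eta=b/k$ we have $(a,b,c)=(k\xi,\,k\eta,\,-i\xi-j\eta)$. If $\xi/\eta$ were rational, then so would be $a/c$ and $b/c$. Hence $(\bigstar)$ holds. \qed

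\section{Concluding remarks}

\noindent\textbf{Measurable colorings.} By Proposition~\ref{three}, three colors suffice for every non-degenerate triangle even if the color classes must be measurable. The axiom of choice enters only through the representatives in Proposition~\ref{two}, and only for irrational triangles: when $G=\Z$, one can color $(x,y)$ by $\lfloor x+y\rfloor\bmod 2$. Which irrational triangles are avoided by a measurable two-coloring?

\medskip
\noindent\textbf{Equilateral triangles.} The assumption $a<c$ in Lemma~\ref{rectangle} cannot be dropped. Color $(x,y)$ by $\lfloor y\rfloor\bmod2$ for $x\le0$ and by the other color for $x>0$. This coloring avoids $T(1,1,1)$ and gives $(1,0)$ and $(2,0)$ the same color, yet it has no monochromatic axis-parallel line.

\end{document}
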